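\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\lrk}{\operatorname{lrk}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}

\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\calB{\mathcal{B}}
\def\calD{\mathcal{D}}
\def\calQ{\mathcal{Q}}
\def\calV{\mathcal{V}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

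\title{The structure of affine spaces of matrices\\ with rank bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be any field, and let $p \leq n$. When $\K$ has more than two elements, the affine spaces of $n \times p$ matrices of rank $p$ that have the greatest possible dimension are known: they are built from non-isotropic quadratic forms. We prove a structure theorem with no assumption on the dimension or on the field. Every affine space of $n\times p$ matrices of rank $p$ has a subspace of codimension $O(n^{7/4})$ whose full rank is certified by a flag and by non-isotropic systems of quadratic forms. The error is $O(n^{5/3})$ if $\#\K>n$. Triangular spaces suffice, up to an error $o(n^2)$, if and only if $\K$ has finite $u$-invariant. We deduce a description of the spaces with rank bounded below by $r$ whose codimension is close to the minimum $\binom{r+1}{2}$.
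\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field. The elements of $\Mat_{n,p}(\K)$, the space of matrices with $n$ rows and $p$ columns, are viewed as linear maps from $\K^p$ to $\K^n$. We write $\Mata_n(\K)$ for the space of alternate $n \times n$ matrices. All vector spaces are finite-dimensional. The dual of $F$ is $F^\star$, and $Y^\bot \subset F$ is the common kernel of a subspace $Y \subset F^\star$. The polar form of a quadratic form $Q$ is written $Q(x,h):=Q(x+h)-Q(x)-Q(h)$, and $Q$ is \textbf{non-isotropic} when $0$ is its only zero.

An affine subspace $\calV$ of $\Mat_{n,p}(\K)$ has the form $A+V$, where $V$ is a linear subspace, its \textbf{translation vector space}. Its \textbf{lower rank} $\lrk(\calV)$ is the least rank of its elements. The spaces $\calV$ and $P\calV P'$, with $P$ and $P'$ invertible, are called \textbf{equivalent}. The letter $C$ stands for a sufficiently large absolute constant, which in particular does not depend on $\K$.

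\vskip 3mm
The study of affine spaces with rank bounded below goes back to Gerstenhaber's theorem on spaces of nilpotent matrices \cite{Gerstenhaber}. Meshulam \cite{Meshulam} proved the following bound for the reals and for algebraically closed fields. The general case is due to Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPrank}.

\begin{theo}\label{bound}
If $\lrk(\calV) \geq r$, then $\codim \calV \geq \binom{r+1}{2}$.
\end{theo}

For $r \geq 2$ and $\#\K \geq 3$, de Seguins Pazzis \cite{dSPnonsing,dSPbelow} classified the spaces for which equality holds. Up to equivalence, such a space consists of all the matrices whose upper left $r \times r$ block has the form
\begin{equation}\label{extremal}
\begin{bmatrix}
P_1+A_1 & & [?] \\
& \ddots & \\
[0] & & P_m+A_m
\end{bmatrix} \quad \text{with $A_i \in \Mata_{n_i}(\K)$,}
\end{equation}
where the $P_i$'s are fixed and the forms $x \mapsto x^TP_ix$ are non-isotropic. Later work connected this with Atkinson's theorem on primitive spaces \cite{Atkinson,dSPprimitive}, and extended it, over large enough fields, to simple algebras \cite{dSPunits} and to symplectic forms \cite{dSPsymplectic}.

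To our knowledge, the published structure theorems for such spaces of $n\times n$ matrices all require the dimension to be within $O(n)$ of the maximum. They say nothing about a space of invertible matrices of dimension $n^2/10$. An exact classification cannot be expected in that range. We will show that, if $o(n^2)$ dimensions may be discarded, then the mechanism at work in \eqref{extremal} accounts for \emph{every} affine space of full rank matrices, over every field. We start by isolating this mechanism.

\begin{Def}
Let $\calV$ be an affine subspace of $\Mat_{n,p}(\K)$, and $L$ be a linear subspace of $\K^p$.
A linear form $\varphi$ on $L$ is \textbf{invariant} when there exists $y \in (\K^n)^\star$ such that
$$\forall M \in \calV,\; \forall x \in L, \quad y(Mx)=\varphi(x).$$
A quadratic form $Q$ on $L$ is \textbf{invariant} when there exists a bilinear form $b$ on $L \times \K^n$ such that
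$$\forall M \in \calV,\; \forall x \in L, \quad b(x,Mx)=Q(x).$$
\end{Def}

\begin{Def}
An inclusion $L \supset L'$ is a \textbf{linear step} for $\calV$ when $L'$ is the common kernel of some invariant linear forms on $L$. It is a \textbf{quadratic step of width $k$} when there are at most $k$ invariant quadratic forms on $L$ whose common zeros all belong to $L'$.

A \textbf{certificate} on $L$ is a chain $L=L_0 \supset L_1 \supset \cdots \supset L_m=\{0\}$ of such steps. We say that $\calV$ is \textbf{elliptic} on $L$ when it has a certificate on $L$, and \textbf{triangular} on $L$ when it has one with linear steps only. We omit ``on $L$'' when $L=\K^p$.
\end{Def}

If $x \in L_i$ and $Mx=0$ for some $M\in\calV$, then every invariant form on $L_i$ vanishes at $x$, and so $x \in L_{i+1}$. Hence, if $\calV$ is elliptic on $L$, all its matrices are injective on $L$, and $\lrk(\calV) \geq \dim L$. A certificate remains valid for every affine subspace of $\calV$, and it can be intersected with any subspace of $L$.

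A space is triangular if and only if it is equivalent to one in which all the upper $p \times p$ blocks are unitriangular. The spaces \eqref{extremal} are elliptic, with $m$ steps of width $1$. The word ``elliptic'' is borrowed from Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV}. Their \emph{free elliptic} real pencils are those having a certificate in which every step is given by one positive semidefinite form.

\vskip 2mm
\noindent Our main result is the following converse.

\begin{theo}[Structure theorem for affine spaces of full rank matrices]\label{main}
Let $\K$ be any field, let $p \leq n$, and let $\calV$ be an affine subspace of $\Mat_{n,p}(\K)$ with $\lrk(\calV)=p$. Then every matrix of $\calV$ belongs to an elliptic affine subspace of codimension at most $C n^{7/4}$ in $\calV$.

If $\#\K>n$, the bound can be lowered to $Cn^{5/3}$.
\end{theo}

The ground field decides which certificates are needed. Let $u(\K)$ be the supremum of the dimensions of the non-isotropic quadratic forms over $\K$.

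\begin{theo}[Influence of the ground field]\label{fields}
Let $\calV$ be as in Theorem \ref{main}.
\begin{enumerate}[(a)]
\item If $\K$ is finite, then $\calV$ has a triangular subspace of codimension at most $Cn^{7/4}$. If $\K$ is algebraically closed, it has one of codimension at most $Cn^{5/3}$.
\item If $u(\K)<\infty$, then $\calV$ has a triangular subspace of codimension at most $C\,u(\K)\,n^{7/4}$. If $u(\K)=\infty$, then for every $n$ there is a $\binom{n}{2}$-dimensional affine space of invertible $n \times n$ matrices whose only triangular subspaces are points.
\item If $\K=\R$, then $\calV$ has a subspace of codimension at most $Cn^{7/4}$ with a certificate in which every step is given by one positive semidefinite form.
\end{enumerate}
\end{theo}

Write the subspace in (c) as $A+\Vect(N_1,\dots,N_g)$. By \cite[Theorem A]{KPV}, the matrix $A \otimes I+\sum N_i \otimes X_i$ then has full rank for all real symmetric matrices $X_1,\dots,X_g$ of any common size. Thus a real pencil that has full rank at all scalar points has full rank at all symmetric matrix points, once $O(n^{7/4})$ linear conditions are imposed on its variables.

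\begin{theo}[Structure theorem for affine spaces with rank bounded below]\label{lower}
Let $p \leq n$, and let $\calV$ be an affine subspace of $\Mat_{n,p}(\K)$ with lower rank $r\geq 1$ and codimension $\binom{r+1}{2}+e$. Then $\calV$ has an affine subspace that is elliptic on some $r$-dimensional subspace of $\K^p$, and whose codimension in $\calV$ is at most:
\begin{enumerate}[(a)]
\item $n(p-r)+Cn^{7/4}$, for any field;
\item $C\,(r\sqrt{e}+r^{5/3})$, if $\#\K>2r$.
\end{enumerate}
\end{theo}

The bound in (b) does not involve $n$ or $p$. It shows that the reduction to $r$ columns obtained in \cite{dSPbelow} for $e=0$ persists, up to an error $o(r^2)$, whenever $e=o(r^2)$.

\begin{Rem}
Elliptic spaces go beyond the subspaces of \eqref{extremal}. Here is a large version of an example from \cite{KPV}. Fix an invertible $J \in \Mata_m(\R)$, and consider the matrices
$$\begin{bmatrix} I_m+X & Y \\ -Y^T & J \end{bmatrix} \quad \text{with $X \in \Mata_m(\R)$ and $Y \in \Mat_{m,m}(\R)$.}$$
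This space has a certificate with two steps. Its translation vector space maps $x=(x_1,x_2)$ onto the orthogonal of $x$ whenever $x_1 \neq 0$. Hence its invariant quadratic forms on $\R^{2m}$ can only come from multiples of $b(x,z)=x^Tz$, and the corresponding form $Q$ has rank $m<\rk b$. In contrast, the last diagonal block of \eqref{extremal} gives a non-zero $b$ with $\rk b=\rk Q$.
\end{Rem}

\begin{Rem}
We do not know the optimal exponents, and our error terms are too large to recover the exact classification. The error in Theorem \ref{fields}(a) is at least linear in $n$. Indeed, the matrices
$\left[\begin{smallmatrix} 0 & x & 0 \\ y & 0 & x \\ 0 & -y & 0 \end{smallmatrix}\right]$
form a well-known plane $S$ of nilpotent matrices with no common kernel (see \cite{MOR}). A triangular subspace of the direct sum of $n/3$ copies of $I_3+S$ projects onto none of the summands, so its codimension is at least $n/3$.
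\end{Rem}

\begin{Rem}
Some term depending on $p-r$ is needed in Theorem \ref{lower}(a). Let $\K$ be algebraically closed, $n=p=4k$ and $r=3k$. A generic affine subspace of dimension $k^2$ has lower rank $r$. A space that is triangular on $r$ columns has its translation vector space inside a member of a family of subspaces of codimension $\binom{r+1}{2}$, and this family depends on at most $2n^2$ parameters. A generic $k^2$-dimensional space meets each member in a dimension $m$ satisfying $m\bigl(\binom{r+1}{2}-k^2\bigr) \leq 2n^2$, that is, $m \leq 9$. By Theorem \ref{fields}(a), the subspaces that are elliptic on $r$ columns thus have dimension $O(n^{5/3})$.
\end{Rem}

\noindent\textbf{Structure of the proof:}
After three lemmas (Section \ref{lemmas}), we prove Theorem \ref{main} in Section \ref{structure}. We first make constant all the groups of rows for which this is cheap (Paragraph \ref{cleanform}). The resulting space has few alternators, and few of them can disappear later on (Paragraph \ref{counting}). The main work is to create a new alternator at a small cost. Over large fields this rests on the Flanders--Atkinson lemma (Paragraph \ref{large}). That lemma fails over small fields, where we use a counting argument instead (Paragraph \ref{finite}). Theorems \ref{fields} and \ref{lower} are derived in Sections \ref{fieldsection} and \ref{lowersection}. The use of alternators for this kind of problem comes from \cite{Atkinson,dSPprimitive,dSPunits}.

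\section{Three lemmas on linear maps}\label{lemmas}

\begin{lemme}\label{cut}
Let $A \in \calV$ be injective on $L$, and let $T$ be a subspace of codimension $k$ in $L$. Then $L \supset T$ is a linear step for some affine subspace of $\calV$ that contains $A$ and has codimension at most $k \dim L$.
\end{lemme}

\begin{proof}
Choose $y_1,\dots,y_k \in (\K^n)^\star$ such that $T$ is the common kernel of the forms $y_i \circ A$ on $L$, and require that $y_i \circ M=y_i \circ A$ on $L$.
\end{proof}

The next lemma is classical \cite{Flanders,Atkinson}.

\begin{lemme}[Flanders--Atkinson]\label{FA}
Let $f,g : U \to G$ be linear maps such that $\rk(sf+tg) \leq \rk f<\#\K$ for all $(s,t)\in \K^2$. Then:
\begin{enumerate}[(i)]
\item $g(\Ker f) \subset \im f$;
\item if $u \in \Ker f$ and $g(u)=f(v)$, then $g(v) \in \im f$.
\end{enumerate}
\end{lemme}

\begin{proof}
Set $\rho:=\rk f$. The minors of size $\rho+1$ of $sf+tg$ are binary forms of degree $\rho+1$ with more than $\rho+1$ projective zeros, so they vanish identically. In suitable bases, $f=\left[\begin{smallmatrix} I_\rho & 0 \\ 0 & 0\end{smallmatrix}\right]$ and $g=\left[\begin{smallmatrix} G_1 & G_2 \\ G_3 & G_4\end{smallmatrix}\right]$. The Schur complement $tG_4-t^2G_3(I_\rho+tG_1)^{-1}G_2$ is then zero over $\K(t)$. Hence $G_4=0$ and $G_3G_2=0$, which are (i) and (ii).
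\end{proof}

Over an arbitrary field, point (i) survives with the loss of a factor $2$.

\begin{lemme}\label{compress}
Let $\phi : U \times L \to G$ be a bilinear map such that $\rk \phi(\cdot,z) \leq \rho$ for all $z \in L$. Then there are subspaces $U_0 \subset U$ and $G_0 \subset G$ such that
$$\phi(U_0,L) \subset G_0, \qquad \codim U_0 \leq 2\rho, \qquad \dim G_0 \leq 2\rho.$$
\end{lemme}

\begin{proof}
We may assume that $f:=\phi(\cdot,z_0)$ has rank $\rho>0$ for some $z_0$, and we use induction on $\rho$. It suffices to show that the induced bilinear map $\Ker f \times L \to G/\im f$ has all its ranks at most $\rho/2$.

Write $f$ and $g:=\phi(\cdot,z)$ in blocks as above, and set $\rho':=\rk G_4$. After deleting rows and columns, we may assume that $G_4$ is invertible of size $\rho'$. With $S:=G_1-G_2G_4^{-1}G_3$, the maps $g$ and $f+g$ give $\rho'+\rk S \leq \rho$ and $\rho'+\rk(S+I_\rho) \leq \rho$. Since $\rk S+\rk(S+I_\rho) \geq \rho$, we get $2\rho' \leq \rho$.
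\end{proof}

\section{The structure theorem}\label{structure}

In this section, $\calV$ is an affine subspace of $\Mat_{n,p}(\K)$ with $\lrk(\calV)=p \leq n$. We fix $A \in \calV$ and an integer $c \geq 1$ with $2c^2 \leq n$, and we set
$$\gamma:=\frac{n}{c}, \quad \text{so that} \quad \gamma \geq 2c.$$

\subsection{Putting $\calV$ to a clean form}\label{cleanform}

A \textbf{state} is a triple $\Sigma=(V,L,F)$ of linear subspaces $V \subset \Mat_{n,p}(\K)$, $L \subset \K^p$ and $F \subset \K^n$ such that $A+V \subset \calV$ and every matrix of $A+V$ maps $L$ into $F$.

\begin{Not}
For subspaces $U \subset V$ and $Y \subset F^\star$, we set
$$U[Y]:=\bigl\{N \in U : \; \forall y \in Y,\; \forall x \in L,\; y(Nx)=0\bigr\}
\quad \text{and} \quad \kappa_U(Y):=\dim U-\dim U[Y].$$
\end{Not}

Note that $\kappa_V(Y) \leq \codim_V U+\kappa_U(Y)$. For a single $y\in F^\star$, the number $\kappa_U(\K y)$ is the rank of the bilinear form $(N,x) \mapsto y(Nx)$ on $U \times L$.

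We start from the state with $A+V=\calV$, $L=\K^p$ and $F=\K^n$, and we apply three types of operations:
\begin{enumerate}[(O1)]
\item replacing $V$ with a subspace;
\item \textbf{freezing} a subspace $Y \subset F^\star$, that is, passing to the state
$$\bigl(V[Y],\ \{x \in L : Ax \in Y^\bot\},\ Y^\bot\bigr);$$
\item replacing $L$ with a subspace that contains all the common zeros of some quadratic forms on $L$ that are invariant for $A+V$.
\end{enumerate}
The \textbf{cost} of an operation is the decrease of $\dim V$. Operation (O2) is a linear step and (O3) is a quadratic step. Hence, if we reach a state with $L=\{0\}$, the final space $A+V$ is elliptic, and its codimension in $\calV$ is the total cost. As in Lemma \ref{cut}, any subspace of codimension $k$ in $L$ can be reached by freezing, at a cost of at most $kn$.

\begin{Def}
A state is \textbf{clean} when $\kappa_V(Y)>\gamma \dim Y$ for every non-zero subspace $Y$ of $F^\star$.
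\end{Def}

To \textbf{clean} a state, we freeze subspaces that violate this inequality as long as there are any. Each such freezing costs at most $\gamma$ times the decrease of $\dim F$. Therefore:
\begin{center}
(P1) : \quad all the cleanings together cost at most $\gamma n=n^2/c$.
\end{center}
If a state is clean and $L \neq \{0\}$, then $F \neq \{0\}$, and $\gamma<\kappa_V(\K y) \leq \dim L$ for any non-zero $y \in F^\star$. Therefore:
\begin{center}
(P2) : \quad in a clean state, $L=\{0\}$ or $\dim L>\gamma$.
\end{center}

\subsection{Counting alternators}\label{counting}

An \textbf{alternator} of $\Sigma=(V,L,F)$ is a bilinear form $b$ on $L \times F$ such that $b(x,Nx)=0$ for all $x \in L$ and $N \in V$. The alternators form a vector space $\calB(\Sigma)$. Each of them gives an invariant quadratic form $Q_b : x \mapsto b(x,Ax)$, and satisfies
\begin{equation}\label{polar}
\forall (x,h)\in L^2,\; \forall N \in V, \quad b(x,Nh)=-b(h,Nx).
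\end{equation}
For a subspace $\calD \subset \calB(\Sigma)$ and $x \in L$, we set $\calD x:=\{b(x,\cdot) \mid b \in \calD\} \subset F^\star$. We denote by $R(\calD)$ the sum of all the spaces $\calD x$.

\begin{lemme}\label{few}
If $\Sigma$ is clean, then $\dim \calD \leq 2\dim R(\calD)/\gamma$ for every subspace $\calD$ of $\calB(\Sigma)$. In particular, $\dim \calB(\Sigma) \leq 2c$.
\end{lemme}

\begin{proof}
By \eqref{polar}, if $N \in V$ and $Nx \in R(\calD)^\bot$, then $N \in V[\calD x]$. Hence $\kappa_V(\calD x) \leq \dim R(\calD)$. As $\Sigma$ is clean, this has two consequences. First, $\dim R(\calD)>\gamma$ whenever $\calD \neq \{0\}$. Second, $\dim \calD x \leq \dim R(\calD)/\gamma \leq c$ for all $x$.

Lemma \ref{compress}, applied to $(b,x) \mapsto b(x,\cdot)$, yields a subspace $\calD_0$ of codimension at most $2\dim R(\calD)/\gamma$ in $\calD$ with $\dim R(\calD_0) \leq 2c \leq \gamma$. By the first consequence, $\calD_0=\{0\}$.
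\end{proof}

A \textbf{move} is a sequence of operations that leads from a clean state $\Sigma=(V,L,F)$ to a clean state $\Sigma'=(V',L',F')$. It gives a restriction map $\calB(\Sigma) \to \calB(\Sigma')$.

\begin{lemme}\label{death}
The kernel of the restriction map has dimension at most $6\sigma/\gamma$, where $\sigma:=\dim F-\dim F'$.
\end{lemme}

\begin{proof}
Denote the kernel by $\calD$. For $b \in \calD$ and $h \in L$, let $\phi(b,h)$ be the restriction of $b(h,\cdot)$ to $F'$. If $N \in V'$ and $Nh \in F'$, then $b(h,Nx)=-b(x,Nh)=0$ for all $x \in L'$ and $b \in \calD$. Hence, in the state $\Sigma'$, freezing $\phi(\calD,h)$ costs at most $\sigma$. As $\Sigma'$ is clean, $\dim \phi(\calD,h) \leq \sigma/\gamma$.

Lemma \ref{compress} yields a subspace $\calD_0$ of codimension at most $2\sigma/\gamma$ in $\calD$ such that $\phi(\calD_0,L)$ lies in a space of dimension at most $2\sigma/\gamma \leq \sigma$. Then $\dim R(\calD_0) \leq 2\sigma$, and Lemma \ref{few} gives $\dim \calD_0 \leq 4\sigma/\gamma$.
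\end{proof}

\begin{Def}
The \textbf{length} of a move is $(\dim L-\dim L')+(\dim F-\dim F')$. A move is \textbf{productive} when its length is greater than $\gamma/4$ or its restriction map is not surjective.
\end{Def}

\begin{prop}\label{count}
A sequence of consecutive productive moves has fewer than $16c$ terms.
\end{prop}

\begin{proof}
The lengths add up to at most $2n$, so fewer than $8c$ moves have length greater than $\gamma/4$. By Lemma \ref{death}, a move changes $\dim \calB$ by at least $-6\sigma/\gamma$, and by at least $1-6\sigma/\gamma$ if its restriction map is not surjective. The numbers $6\sigma/\gamma$ add up to at most $6c$, and $0 \leq \dim \calB \leq 2c$ in every clean state. Hence at most $8c$ moves have a restriction map that is not surjective.
\end{proof}

It remains to find cheap productive moves. In the next two paragraphs, $\Sigma=(V,L,F)$ is a clean state with $L \neq \{0\}$. We write $\calB:=\calB(\Sigma)$ and
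$$Z:=\{x \in L : \; \forall b \in \calB,\; Q_b(x)=0\}.$$
The assumption on the lower rank of $\calV$ will enter through the following fact:
\begin{center}
(P3) : \quad for every non-zero $x \in L$, some $y \in F^\star$ satisfies $y(Vx)=\{0\}$ and $y(Ax) \neq 0$.
\end{center}
Indeed, $Ax \notin Vx$, since every matrix of $A+V$ is injective.

\subsection{Productive moves (I): fields with more than $n$ elements}\label{large}

\begin{prop}\label{largemove}
Assume that $\#\K>n$. There is a productive move from $\Sigma$ whose cost, cleaning aside, is at most $6cn$. It uses (O3) once, with at most $2c$ forms.
\end{prop}

If $Z=\{0\}$, we replace $L$ with $\{0\}$ by (O3) and we clean. This move is productive by (P2). Assume from now on that $Z \neq \{0\}$.

Choose a non-zero $x \in Z$ that maximizes $\dim Vx$ on $Z$, and choose $y$ as in (P3). Set
$$L_1:=\{h \in L : \; \forall b \in \calB,\; Q_b(x,h)=0\}, \qquad Z_1:=Z \cap L_1, \qquad T_1:=\Vect(Z_1),$$
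and $V_1:=\{N \in V : Nx=0\}$.

\begin{claim}
There is a bilinear form $\beta$ on $T_1 \times F$ such that
\begin{equation}\label{beta}
\forall h \in T_1,\; \forall N \in V, \quad \beta(h,Nx)=y(Nh).
\end{equation}
For every $N \in V_1$, the quadratic form $\theta_N : h \in T_1 \mapsto \beta(h,Nh)$ vanishes on $Z_1$.
\end{claim}

\begin{proof}
Let $h \in Z_1$. Then $\Vect(x,h) \subset Z$, so Lemma \ref{FA} applies to the maps $N \mapsto Nx$ and $N \mapsto Nh$ on $V$. Point (i) gives $V_1h \subset Vx$. By linearity, $y(Nh)=0$ for all $N \in V_1$ and $h \in T_1$. Thus \eqref{beta} defines a bilinear form on $T_1 \times Vx$, and we extend it to $T_1 \times F$.

Now let $N \in V_1$ and $h \in Z_1$, and write $Nh=N'x$ with $N' \in V$. Point (ii) gives $N'h \in Vx$. Hence $\theta_N(h)=y(N'h)=0$.
\end{proof}

We need the forms $\theta_N$ to vanish on a linear subspace, and not only on $Z_1$. Choose $x' \in Z_1$ that maximizes, on $Z_1$, the rank of the linear map
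$$f : N \in V_1 \longmapsto \theta_N(x',\cdot) \in T_1^\star.$$
Set $V_2:=\Ker f$ and
$$L_2:=\{h \in L_1 : \; \forall b \in \calB,\; Q_b(x',h)=0\}, \qquad Z_2:=Z \cap L_2, \qquad T:=\Vect(Z_2).$$

\begin{claim}\label{vanish}
For every $N \in V_2$, the form $\theta_N$ vanishes on $T$.
\end{claim}

\begin{proof}
For $h \in Z_2$ we have $\Vect(x',h) \subset Z_1$, whence $\theta_N(x',h)=0$ for all $N \in V_1$. Thus every element of $\im f$ vanishes on $T$. Lemma \ref{FA}(i), applied to $f$ and $N \mapsto \theta_N(h,\cdot)$, shows that $\theta_N(h,\cdot) \in \im f$ for $N \in V_2$ and $h \in Z_2$. So the polar form of $\theta_N$ vanishes on $T \times T$. Since $\theta_N$ also vanishes on the spanning set $Z_2$, it vanishes on $T$.
\end{proof}

The move is as follows. We replace $V$ with $V_2$, at a cost of at most $2n$. By Lemma \ref{few}, $L_2$ has codimension at most $4c$ in $L$, and we reach it by freezing, at a cost of at most $4cn$. We pass from $L_2$ to $T$ by (O3), with the forms $Q_b$ for $b$ in a basis of $\calB$. Finally, we clean and obtain $\Sigma'=(V',L',F')$.

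By Claim \ref{vanish}, $\beta$ restricts to an alternator of $\Sigma'$. Assume that it agrees on $L' \times F'$ with some $b \in \calB$, and set $y':=y+b(x,\cdot)$. Since $x \in Z$, we have $y'(Ax)=y(Ax)$, so $y' \neq 0$. By \eqref{polar} and \eqref{beta},
$$\forall N \in V,\; \forall h \in L', \quad y'(Nh)=\beta(h,Nx)-b(h,Nx),$$
and this is zero as soon as $Nx \in F'$. Hence $\kappa_V(\K y')$ is at most the length of the move. As $\Sigma$ is clean, this length is greater than $\gamma$. The move is therefore productive, and Proposition \ref{largemove} is proved.

\subsection{Productive moves (II): finite fields}\label{finite}

\begin{prop}\label{finitemove}
Assume that $\K$ is finite, that $c \geq 2\log_2 n+8$ and that $68c^3 \leq n$. There is a productive move from $\Sigma$ that does not use (O3) and whose cost, cleaning aside, is at most $180c^2n$.
\end{prop}

Set $q:=\#\K$. The \textbf{density} of a subset of $L$ is its cardinality divided by $\#L$, and $\E$ denotes a uniform average.

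\begin{lemme}\label{cover}
Let $s\geq 0$ be an integer, and let $\Omega \subset L$ have density at least $q^{-s}$. There is a subspace $X \subset L$ such that $\dim X \leq s+1$ and $\Omega+X$ has density at least $2/3$.
\end{lemme}

\begin{proof}
Choose $z,x_0,\dots,x_s$ uniformly and independently in $L$. The points $z+\sum \tau_ix_i$, for $\tau \in \K^{s+1}$, are uniform and pairwise independent. The number of them that lie in $\Omega$ has mean $\mu \geq 2$ and second moment at most $\mu+\mu^2$. So it is non-zero with probability at least $\mu/(1+\mu) \geq 2/3$. It remains to fix suitable $x_0,\dots,x_s$.
\end{proof}

\begin{Not}
For a subspace $U \subset V$ and $z \in L$, we set
$$U^\circ(z):=\{y \in F^\star : y(Uz)=\{0\}\} \quad \text{and} \quad U_z:=\{N \in U : Nz=0\}.$$
We denote by $D(U)$ the span of all $y \in F^\star$ such that $\kappa_U(\K y) \leq \gamma/2$.
\end{Not}

We will use the following facts.
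\begin{enumerate}[(i)]
\item For $y \in F^\star$, the set $\{z \in L : y \in U^\circ(z)\}$ has density $q^{-\kappa_U(\K y)}$.
\item $\calB z \subset U^\circ(z)$. If $Ux=\{0\}$, then $\calB x \subset D(U)$, by \eqref{polar}.
\item $(U_x)^\circ(z)$ includes both $U^\circ(z)$ and $U^\circ(z+x)$, and $D(U) \subset D(U_x)$.
\end{enumerate}

\begin{claim}\label{average}
Let $j \geq 0$ be an integer, and let $U$ have codimension at most $jn$ in $V$. Then
$$\dim D(U) \leq 2jc \quad \text{and} \quad \E_z \dim U^\circ(z) \leq (j+8)c.$$
\end{claim}

\begin{proof}
As $\Sigma$ is clean, $\gamma \dim D(U) \leq \kappa_V(D(U)) \leq jn+\frac{\gamma}{2}\dim D(U)$. This is the first bound.

Let $m_j$ be the greatest value of $\E_z \dim U^\circ(z)$ over the subspaces of codimension at most $jn$, and let $U$ attain it. Fix $x \in L$, and consider the bilinear map
$$\phi : U \times L \to U^\circ(x)^\star, \qquad \phi(N,z) : y \mapsto y(Nz).$$
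The rank of $\phi(\cdot,z)$ is $\dim U^\circ(x)-\dim\bigl(U^\circ(x) \cap U^\circ(z)\bigr)$. Let $\delta(x)$ be its average over $z$. Since $U^\circ(z) \cap U^\circ(z+x)=U^\circ(z) \cap U^\circ(x)$, fact (iii) gives
$$m_{j+1} \geq \E_z \dim (U_x)^\circ(z) \geq 2m_j-\dim U^\circ(x)+\delta(x).$$
Averaging over $x$, we get $m_{j+1}-m_j \geq \E_x \delta(x)$.

On the other hand, $\rk \phi(\cdot,z) \leq \rk \phi(\cdot,z')+\rk \phi(\cdot,z-z')$ for all $z'$, so all these ranks are at most $2\delta(x)$. By Lemma \ref{compress}, $U^\circ(x)$ has a subspace $Y$ of codimension at most $4\delta(x)$ with $\kappa_U(Y) \leq 4\delta(x)$. As $\Sigma$ is clean, $\gamma \dim Y \leq jn+4\delta(x)$, whence $\dim U^\circ(x) \leq jc+8\delta(x)$. Averaging over $x$, we get
$$m_j \leq jc+8(m_{j+1}-m_j).$$
The numbers $v_j:=m_j-(j+8)c$ thus satisfy $v_{j+1} \geq \frac{9}{8}v_j$ for all $j \geq 0$. They are bounded above by $n$, so none of them is positive.
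\end{proof}

In particular, since $c \geq 8$, if $U$ has codimension at most $5cn$ then $\dim D(U) \leq 10c^2$ and some $x \in L$ satisfies $\dim U^\circ(x) \leq 6c^2$.

We now count the relations at $z$ that are accounted for neither by $\calB$ nor by $D(U)$:
$$\Lambda_U(z):=\frac{U^\circ(z)+D(U)}{\calB z+D(U)} \quad \text{and} \quad \lambda(U):=\E_z \dim \Lambda_U(z).$$

\begin{claim}\label{start}
Some subspace $U$ of codimension at most $(4c+2)n$ in $V$ satisfies $\lambda(U) \geq 1/2$.
\end{claim}

\begin{proof}
The set $Z$ contains $0$ and is defined by at most $2c$ quadratic equations. By Warning's second theorem \cite{Warning}, $\#Z \geq q^{\dim L-4c}$. As $\dim L>\gamma>4c$, the set $Z \setminus \{0\}$ has density at least $q^{-4c-1}$. Lemma \ref{cover} yields $X$ with $\dim X \leq 4c+2$ such that $(Z \setminus \{0\})+X$ has density at least $2/3$. Let $U$ be the space of all $N \in V$ that vanish on $X$.

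Call $z$ \emph{bad} when $V^\circ(z+x)$ contains a non-zero element of $D(U)$ for some $x \in X$. By fact (i) and since $\Sigma$ is clean, the bad vectors have density at most $q^{4c+2+10c^2-\gamma} \leq 1/6$. Hence, for at least half of the vectors $z\in L$, the vector $z$ is not bad and $w:=z+x$ belongs to $Z \setminus \{0\}$ for some $x \in X$.

For such a $z$, property (P3) gives $y \in V^\circ(w) \subset U^\circ(z)$ with $y(Aw) \neq 0$. Assume that $y$ belongs to $\calB z+D(U)$, which equals $\calB w+D(U)$ by fact (ii). Then, for some $b \in \calB$, the form $d:=y-b(w,\cdot)$ lies in $D(U) \cap V^\circ(w)$, and $d(Aw)=y(Aw) \neq 0$. This is impossible as $z$ is not bad. So $\Lambda_U(z) \neq \{0\}$.
\end{proof}

The next claim is the key point. Passing from $U$ to $U_x$ nearly doubles $\lambda(U)$, unless some of the relations depend affinely on $z$. Set
$$t:=17c^2, \quad \text{so that} \quad t \leq \gamma/4.$$

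\begin{claim}\label{affine}
There exist a subspace $U$ of codimension at most $5cn$ in $V$, a linear map $\beta : L \to F^\star$, an element $y_0 \in F^\star$ and a set $\Omega \subset L$ of density at least $q^{-t}$ such that
$$\forall w \in \Omega, \quad \beta(w)+y_0 \in U^\circ(w) \setminus \bigl(\calB w+D(U)\bigr).$$
\end{claim}

\begin{proof}
Start from the subspace $U$ of Claim \ref{start}. Choose $x$ with $\dim U^\circ(x) \leq 6c^2$, replace $U$ with $U_x$, and do this $c-2$ times in all. All the subspaces obtained have codimension at most $5cn$. At each stage, facts (ii) and (iii) show that $(y,y') \mapsto y'-y$ induces a linear map
$$\Lambda_U(z) \oplus \Lambda_U(z+x) \longrightarrow \Lambda_{U_x}(z).$$
Call $z$ a \emph{collision} when this map is not injective. If the collisions have density at most $\frac{1}{8n}$ and $\lambda(U) \geq \frac12$, then $\lambda(U_x) \geq 2\lambda(U)-\frac14 \geq \frac32 \lambda(U)$. This cannot happen at every stage, since $\frac12 (\frac32)^{c-2}>n$. We fix $U$ and $x$ for which the collisions have density greater than $\frac{1}{8n}$.

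Let $z$ be a collision. There are $y \in U^\circ(z)$ and $y' \in U^\circ(z+x)$ such that $y'-y \in \calB z+D(U_x)$ and
\begin{equation}\label{cases}
y \notin \calB z+D(U) \quad \text{or} \quad y' \notin \calB(z+x)+D(U).
\end{equation}
After adding an element of $\calB z$ to $y$, we may assume that $d:=y'-y$ lies in $D(U_x)$. For $N \in U$, we then have $0=y'(Nz+Nx)=d(Nz)+y'(Nx)$. Thus $(z,y')$ belongs to the vector space
$$\Gamma_d:=\{(h,v) \in L \times F^\star : \; \forall N \in U,\; d(Nh)+v(Nx)=0\}.$$
In $\Gamma_d$, the component $v$ is determined by $h$ modulo $U^\circ(x)$. Hence there is a linear map $\beta_d : L \to F^\star$, depending only on $d$, such that $y'=\beta_d(z)+v_0$ for some $v_0 \in U^\circ(x)$.

There are at most $2q^{16c^2}$ possibilities for $d$, for $v_0$ and for the case that holds in \eqref{cases}. One of them occurs on a set of density at least $\frac{1}{16n}q^{-16c^2} \geq q^{-t}$. We take $\beta:=\beta_d$. In the first case of \eqref{cases}, we take $w:=z$ and $y_0:=v_0-d$, so that $\beta(w)+y_0=y$. In the second case, we take $w:=z+x$ and $y_0:=v_0-\beta(x)$, so that $\beta(w)+y_0=y'$.
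\end{proof}

Fix $U$, $\beta$, $y_0$ and $\Omega$ as in Claim \ref{affine}. For $N \in U$, consider the quadratic form $\theta_N : w \in L \mapsto \beta(w)(Nw)$. The following claim is a weak form of the comparison between analytic rank and slice rank for trilinear forms \cite{AKZ,Lampert}. We give a direct proof.

\begin{claim}\label{bias}
There are subspaces $U' \subset U$ and $T \subset L$, of respective codimensions at most $(2t+4)n$ and $8t$, such that $\theta_N$ vanishes on $T$ for all $N \in U'$.
\end{claim}

\begin{proof}
Set $P_N(w):=\theta_N(w)+y_0(Nw)$. This is linear in $N$, and it is zero for all $N\in U$ when $w \in \Omega$. For a non-trivial additive character $\psi$ of $\K$, we thus have $\E_N\E_w \psi(P_N(w)) \geq q^{-t}$. Moreover
$$\bigl|\E_w \psi(P_N(w))\bigr|^2=\E_h\, \psi(P_N(h))\,\E_w \psi(\theta_N(h,w)),$$
which is at most the density of $\{h : \theta_N(h,\cdot)=0\}$. Let $\rho(h)$ be the rank of $N \mapsto \theta_N(h,\cdot)$ on $U$. The Cauchy--Schwarz inequality gives $\E_h\, q^{-\rho(h)} \geq q^{-2t}$. Hence $\Omega':=\{h : \rho(h) \leq 2t\}$ has density at least $q^{-2t-1}$.

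Lemma \ref{cover} yields $X$ with $\dim X \leq 2t+2$ such that $\Omega'+X$ has density greater than $1/2$. Let $U_1$ consist of all $N \in U$ such that $\theta_N(x,\cdot)=0$ for every $x \in X$. Its codimension in $U$ is at most $(2t+2)n$. On $U_1$, the map $N \mapsto \theta_N(h,\cdot)$ has rank at most $2t$ for $h \in \Omega'+X$. Every vector of $L$ is the sum of two such vectors, so the rank is at most $4t$ for all $h\in L$.

By Lemma \ref{compress}, there are $U_2 \subset U_1$ and $T \subset L$, both of codimension at most $8t \leq n$, such that the polar form of $\theta_N$ vanishes on $L \times T$ for all $N \in U_2$. We let $U'$ consist of all $N \in U_2$ such that $\theta_N$ vanishes on a given basis of $T$.
\end{proof}

The move is as follows. We replace $V$ with $U'$, we reach $T$ by freezing, and we clean. This gives $\Sigma'=(V',L',F')$. Cleaning aside, the cost is at most $(5c+10t+4)n \leq 180c^2n$.

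By Claim \ref{bias}, $(h,z) \mapsto \beta(h)(z)$ restricts to an alternator of $\Sigma'$. Assume that it agrees on $L' \times F'$ with some $b \in \calB$, and that the length of the move is at most $\gamma/4$. Then $w \mapsto \beta(w)-b(w,\cdot)$ has rank at most $\gamma/4$. Hence $\beta(w)+y_0-b(w,\cdot)$ takes a constant value $d$ on a subset of $\Omega$ of density at least $q^{-t-\gamma/4} \geq q^{-\gamma/2}$. For $w$ in this subset, we have $d \in U^\circ(w)$. By fact (i), $d \in D(U)$, and so $\beta(w)+y_0 \in \calB w+D(U)$. This contradicts Claim \ref{affine}. The move is therefore productive, and Proposition \ref{finitemove} is proved.

\subsection{Completing the proof}

We clean the initial state, and we perform productive moves as long as $L \neq \{0\}$. By Proposition \ref{count}, we reach $L=\{0\}$ in fewer than $16c$ moves. Together with (P1) and Propositions \ref{largemove} and \ref{finitemove}, this gives the following result.

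\begin{prop}\label{quantitative}
Let $\lrk(\calV)=p \leq n$, let $A \in \calV$, and let $c \geq 1$ be an integer with $2c^2 \leq n$.
\begin{enumerate}[(a)]
\item If $\#\K>n$, then $A$ belongs to a subspace of $\calV$ of codimension at most $n^2/c+96c^2n$ that has a certificate with at most $16c$ quadratic steps, each of width $2c$.
\item If $\K$ is finite, $c \geq 2\log_2 n+8$ and $68c^3 \leq n$, then $A$ belongs to a triangular subspace of $\calV$ of codimension at most $n^2/c+2880c^3n$.
\end{enumerate}
\end{prop}

For $n$ larger than an absolute constant, we may take $c=\lceil n^{1/3}\rceil$ in (a) and $c=\lceil n^{1/4}\rceil$ in (b). For the remaining values of $n$, Lemma \ref{cut} gives a triangular subspace of codimension at most $n^2$. This proves Theorem \ref{main}, as well as Theorem \ref{fields}(a) for finite fields.

\section{The influence of the ground field}\label{fieldsection}

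For the upper bounds in Theorem \ref{fields}, we may now assume that $\K$ is infinite and that $n$ is large. We start from the certificate of Proposition \ref{quantitative}(a), and we modify its quadratic steps.

\subsection{Triangular subspaces}

Let $u_k$ be the supremum of the dimensions of the spaces that carry $k$ quadratic forms with no common non-trivial zero. In a quadratic step $L \supset L'$ of width $k$, a complement of $L'$ in $L$ is such a space, so $\codim_L L' \leq u_k$. By Lemma \ref{cut}, the step can be made linear at a cost of at most $u_kn$. Hence $\calV$ has a triangular subspace of codimension at most
$$n^2/c+96c^2n+16c\,u_{2c}\,n.$$
If $\K$ is algebraically closed, then $u_k \leq k$, and $c=\lceil n^{1/3}\rceil$ completes the proof of point (a).

If $u:=u(\K)$ is finite, then $u_k \leq u\binom{k+1}{2}$ by a result of Leep \cite{Leep}. We recall his argument, which works in any characteristic. Take $k$ forms on a space of dimension greater than $u_{k-1}+ku$, and suppose that the first $k-1$ of them vanish on a subspace $S$ with $\dim S \leq u$. In the common orthogonal of $S$ for these forms, a complement of $S$ has dimension greater than $u_{k-1}$, so $S$ can be enlarged. We thus reach $\dim S=u+1$, and then the last form has a non-trivial zero in $S$. Hence $u_k \leq u_{k-1}+ku$. Taking $c=\lceil n^{1/4}\rceil$ gives the first statement in point (b).

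Assume now that $u(\K)=\infty$. Choose $P$ such that $x \mapsto x^TPx$ is non-isotropic on $\K^n$, and let $A+V$ be a triangular subspace of $P+\Mata_n(\K)$. There are bases $(y_i)$ and $(e_j)$ of $\K^n$ such that, for all $M \in A+V$, one has $y_i^TMe_i=1$, and $y_i^TMe_j=0$ whenever $j>i$. The spaces $Y_i:=\Vect(y_1,\dots,y_{i-1})$ and $L_i:=\Vect(e_i,\dots,e_n)$ satisfy $Y_i^TAL_i=0$. As $x \mapsto x^TAx$ is non-isotropic, they are complementary.

Let $N \in V$, and assume that $Y_i^TN=0$. Then $y_i^TN$ vanishes on $L_i$, and it vanishes on $Y_i$ because $N$ is alternate. So $y_i^TN=0$. By induction $N=0$, which completes the proof of point (b).

\subsection{The field of real numbers}

The following lemma is a variant of a result of Agrachev and Sachkov \cite[Chapter 20]{AS}. A zero of a map is \emph{regular} when the differential there is surjective.

\begin{lemme}\label{regular}
Let $G : L \to \R^k$ be a quadratic map such that $\langle v,G\rangle$ has negative index at least $k+2$ for every non-zero $v \in \R^k$. Then $G$ has a regular zero.
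\end{lemme}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. After factoring out the radical, we may assume that $G(x,\cdot) \neq 0$ for all $x \neq 0$. Endow $L$ with an inner product, let $x$ minimize $\|G\|$ on the unit sphere, and set $v:=G(x)$. If $h$ is orthogonal to $x$ and $G(x,h)=0$, then $\|v+s^2G(h)\|=\|G(x+sh)\| \geq \|v\|$ for all real $s$, and so $\langle v,G(h)\rangle \geq 0$. Thus $\langle v,G\rangle$ has negative index at most $k+1$, which forces $v=0$.

Let $\rho \geq 1$ be the rank of $G(x,\cdot)$. Let $H$ be its kernel and $H'$ be a complement of $H$. After a change of coordinates, $G=(G_1,G_2)$, where $G_1(x,\cdot) : H' \to \R^\rho$ is bijective and $G_2(x,\cdot)=0$. By induction, the restriction of $G_2$ to $H$ has a regular zero. For $(h,h') \in H \times H'$, set
$$\Phi_s(h,h'):=G(x,h')+G(h+sh').$$
Then $\Phi_0=\bigl(G_1(x,h')+G_1(h),\,G_2(h)\bigr)$ has a regular zero. By the implicit function theorem, so does $\Phi_s$ for small $s \neq 0$. Since $s^2\Phi_s(h,h')=G(x+sh+s^2h')$, so does $G$.
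\end{proof}

Consider a quadratic step $L \supset L'$, given by a space $\calQ$ of invariant forms with $\dim \calQ \leq k$. We shrink $L$ as follows, restricting $\calQ$ as we go.
\begin{itemize}
\item If $\calQ=\{0\}$, then $L \subset L'$ and we stop.
\item If some non-zero $Q \in \calQ$ has negative index at most $k+1$, we use Lemma \ref{cut} to pass to a subspace of codimension at most $k+1$ on which $Q$ is positive semidefinite. We then pass to the zero set of $Q$, which is a linear subspace. This lowers $\dim \calQ$, and we start again.
\item Otherwise, Lemma \ref{regular} shows that the common zeros of $\calQ$ include a manifold of codimension at most $k$. Their span has codimension at most $k$ and lies in $L'$. We pass to it by Lemma \ref{cut}, and we stop.
\end{itemize}
We reach a subspace of $L'$ at a cost of at most $k(k+2)n$, and we go on with the rest of the certificate, intersected with this subspace. A linear step is also given by one positive semidefinite form, namely a sum of squares of invariant linear forms. With $k=2c$, the total cost is $n^2/c+O(c^3n)$. Taking $c=\lceil n^{1/4}\rceil$ proves Theorem \ref{fields}(c).

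\section{The case of an arbitrary lower rank}\label{lowersection}

Let $\calV$ be as in Theorem \ref{lower}, and choose $A \in \calV$ of rank $r$. The matrices of $\calV$ that vanish on $\Ker A$ form an affine subspace of codimension at most $n(p-r)$. They have rank at least $r$, so they are injective on a fixed complement $L$ of $\Ker A$. Applying Theorem \ref{main} to their restrictions to $L$ proves point (a).

For point (b), we first get rid of most rows and columns.

\begin{lemme}\label{trim}
Let $\calV \subset \Hom(E,F)$ be an affine subspace with lower rank at least $r$ and codimension at most $\binom{r+1}{2}+e$. Let $j$ be an integer with $1 \leq j<r$, and assume that $\#\K>r+e/j$. Then there are subspaces $H \subset E$ and $F_0 \subset F$, with $\dim F/F_0 \leq r+e/j$, such that the space induced by $\calV$ in $\Hom(H,F/F_0)$ has lower rank at least $r-j$ and codimension at most $\binom{r-j+1}{2}+e+j^2$.
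\end{lemme}

\begin{proof}
Let $V$ be the translation vector space of $\calV$. Let $W_0 \subset F^\star \otimes E$ be its annihilator for the pairing $\langle y \otimes x,N\rangle=y(Nx)$. Each $\xi \in E^\star$ gives a contraction $\widehat{\xi} : F^\star \otimes E \to F^\star$. For $i=1,\dots,j$, choose $\xi_i$ so as to maximize $\ell_i:=\dim \widehat{\xi_i}(W_{i-1})$, and set $W_i:=W_{i-1} \cap \Ker \widehat{\xi_i}$. Then $\ell_1 \geq \cdots \geq \ell_j$.

Let $H$ be the common kernel of $\xi_1,\dots,\xi_j$. The space $W_j=W_0 \cap (F^\star \otimes H)$ is the annihilator of $V_{|H}$, and $\calV_{|H}$ has lower rank at least $r-j$. By Theorem \ref{bound},
$$j\,\ell_j \leq \dim W_0-\dim W_j \leq \binom{r+1}{2}+e-\binom{r-j+1}{2} \leq jr+e.$$
So $\ell_j \leq r+e/j<\#\K$. Set $Y:=\widehat{\xi_j}(W_{j-1})$. Lemma \ref{FA}(i) gives $\widehat{\xi}(W_j) \subset Y$ for all $\xi$, that is, $W_j \subset Y \otimes H$. With $F_0:=Y^\bot$, this means that $V_{|H}$ includes $\Hom(H,F_0)$.

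Any map from $H$ to $F/F_0$ lifts to a map from $H$ to $F$ of the same rank. Hence the induced space has lower rank at least $r-j$, and its codimension is $\dim W_j$. In particular $\ell_j=\dim F/F_0 \geq r-j$, and therefore
$$\dim W_j \leq \binom{r+1}{2}+e-j(r-j) \leq \binom{r-j+1}{2}+e+j^2. \qedhere$$
\end{proof}

Assume now that $\#\K>2r$, and set $j:=\lfloor \sqrt{e}\rfloor+1$. If $j>r/3$, then Lemma \ref{cut} gives a subspace of codimension at most $r^2 \leq 3jr$ that is triangular on $L$, and we are done.

Assume that $j \leq r/3$. We apply Lemma \ref{trim} to $\calV$, and then to the transpose of the resulting space, with $(r-j,e+j^2)$ in place of $(r,e)$. Since $e \leq j^2$, we find that $\calV$ induces, from a subspace of $\K^p$ to a quotient of $\K^n$, a space of matrices with at most $r+j$ rows and at most $r+j$ columns, whose lower rank $r_1$ satisfies $r-2j \leq r_1 \leq r$.

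We treat this space as in point (a), using the second statement of Theorem \ref{main}. Pulling back, we obtain an $r_1$-dimensional subspace $L' \subset \K^p$ and a subspace $\calV'$ of $\calV$ that is elliptic on $L'$, with codimension at most
$$3j(r+j)+O(r^{5/3}).$$
Choose $A' \in \calV'$. It is injective on $L'$ and has rank at least $r$, so it is injective on some $r$-dimensional subspace $L'' \supset L'$. By Lemma \ref{cut}, the inclusion $L'' \supset L'$ becomes a linear step at a further cost of at most $2jr$. The total codimension is $O(jr+r^{5/3})$, which proves Theorem \ref{lower}(b).

\end{document}
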